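\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathabx}
\usepackage{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Dd}{\widecheck{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dens}{\mathfrak{D}_p}
\newcommand{\binfD}{\mathcal{B}_\infty(\mathcal{D})}
\newcommand{\om}{\omega}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\z}{\zeta}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{letterlemma}[lettertheorem]{Lemma}
\numberwithin{equation}{section}

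\begin{document}

\title[Littlewood-Paley formula for non-radial weights]{A density characterization of the Littlewood-Paley formula for non-radial doubling weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $0<p<\infty$ and $k\in\N$, we characterize the non-radial weights $\om$, doubling on Carleson squares, for which the norm of the Bergman space $A^p_\om$ can be expressed in terms of the $k$-th derivative. The conditions are reverse doubling, a Beurling-type density greater than $1+kp$, and polynomial approximation. The proof includes a sampling theorem for these weights. In contrast to the radial case, the formula may depend on $p$ and $k$, and two-sided doubling is neither sufficient nor necessary for it.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\H(\D)$ be the space of analytic functions in the unit disc $\D$, and let $dA$ be the normalized area measure. By a weight we mean an integrable function $\om:\D\to[0,\infty)$. We write $\om(E)=\int_E\om\,dA$ and $\om_{[\beta]}(z)=(1-|z|^2)^\beta\om(z)$. For $0<p<\infty$, the Bergman space $A^p_\om$ is formed by the $f\in\H(\D)$ with
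$$
\|f\|_{A^p_\om}^p=\int_\D|f(z)|^p\om(z)\,dA(z)<\infty.
$$
The subject of this paper is the Littlewood-Paley formula
\begin{equation}\label{LP}
\|f\|_{A^p_\om}^p\asymp\int_\D|f^{(k)}(z)|^p(1-|z|)^{kp}\om(z)\,dA(z)+\sum_{j=0}^{k-1}|f^{(j)}(0)|^p,
\end{equation}
where $k\in\N$. Unless otherwise stated, it is required for all $f\in\H(\D)$. The formula is a basic tool in the study of integration operators and their spectra \cite{AlCo,APR,PR}.

For $a\in\D\setminus\{0\}$, the Carleson square $S(a)$ and its $K$-top, $K>1$, are
$$
S(a)=\Big\{z\in\D:|z|\ge|a|,\ |\arg(z\overline a)|\le\tfrac{1-|a|}2\Big\},\quad
T_K(a)=\Big\{z\in S(a):1-|z|>\tfrac{1-|a|}K\Big\},
$$
and we set $S(0)=\D$. Following \cite{KR,PR}, we write $\om\in\DD(\D)$ if
$$
0<\om(S(a))\le C\om\big(S\big(\tfrac{1+|a|}2e^{i\arg a}\big)\big),\quad a\in\D\setminus\{0\},
$$
and $\om\in\Dd(\D)$ if $\om(S(a))\le C\om(T_K(a))$ for some $K>1$ and all $a\ne0$. Further, $\DDD(\D)=\DD(\D)\cap\Dd(\D)$, and $\DDD$ denotes the radial weights in $\DDD(\D)$. Let $\vp_a(z)=\frac{a-z}{1-\overline az}$, $\rho(a,z)=|\vp_a(z)|$ and $\Delta(a,r)=\{z:\rho(a,z)<r\}$. A positive function $W$ is called essentially constant if $W(z)\le CW(a)$ whenever $\rho(a,z)<\frac12$.

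Two cases of the problem are understood. A radial weight satisfies \eqref{LP} if and only if it belongs to $\DDD$ \cite[Theorem~5]{PRradial}. An essentially constant weight satisfies it if and only if it is a Bekoll\'e-Bonami $B_\infty$ weight \cite[Theorem~3.1]{AlCo}, \cite[Corollary~4.4]{APR}. Outside these classes there are sufficient conditions, see \cite{AlCo,BWZ,PR}. The one closest to our work involves the class $\binfD$ of weights for which there are $\nu\in\DDD$ and $1<q<\infty$ such that
\begin{equation}\label{Bq}
\Big(\frac1{\nu(S)}\int_S\psi\,\nu\,dA\Big)^q\le\frac C{\om(S)}\int_S\psi^q\om\,dA
\end{equation}
for all $S=S(a)$, $a\ne0$, and all measurable $\psi\ge0$.

\begin{lettertheorem}[Pel\'aez and R\"atty\"a {\cite[Theorem~1]{PR}}]\label{th:A}
If $\om\in\binfD$, then \eqref{LP} holds for all $0<p<\infty$ and $k\in\N$.
\end{lettertheorem}

Since $\binfD\subset\DDD(\D)$ \cite[Section~2]{PR}, these results suggest that \eqref{LP} might be equivalent to $\om\in\DDD(\D)$. We will see that both implications are false. What is missing from the doubling conditions is a density, which counts the separated places that carry a fixed share of the mass.

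Let $\om\in\DD(\D)$, $a\in\D$ and $r,\eta\in(0,1)$. We say that finitely many measurable sets $E_1,\dots,E_n\subset\Delta(a,r)$ form an \emph{$\eta$-family} in $\Delta(a,r)$ if
$$
\rho(E_i,E_j)\ge\eta\quad(i\ne j)\qquad\text{and}\qquad\om(E_j)\ge\eta\,\om(S(a))\quad(1\le j\le n).
$$
With $\tom(z)=\om(S(z))/(1-|z|^2)^2$, put
$$
N_\eta(a,r)=\sup\sum_{j}\inf_{z\in E_j}\log\frac r{\rho(a,z)},\qquad
M(a,r)=\frac1{2\pi}\int_0^{2\pi}\log\frac{\tom(\vp_a(re^{i\theta}))}{\tom(a)}\,d\theta,
$$
where the supremum is over all $\eta$-families in $\Delta(a,r)$, the empty one included. The \emph{density} of $\om$ is
$$
\dens(\om)=\sup_{\frac12\le r<1,\ 0<\eta<1}\ \inf_{a\in\D}\ \frac{pN_\eta(a,r)+M(a,r)}{\log\frac1{1-r^2}}.
$$
It depends only on $p$ and on the distribution of the mass of $\om$, and it may be infinite. Our main result is the following; $\tom_{[\beta]}$ always means $(\tom)_{[\beta]}$.

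\begin{theorem}\label{th:main}
Let $0<p<\infty$, $k\in\N$ and $\om\in\DD(\D)$. Then \eqref{LP} holds for all polynomials if and only if
\begin{equation}\label{cond}
\om\in\Dd(\D)\qquad\text{and}\qquad\dens(\om)>1+kp.
\end{equation}
Moreover, the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] \eqref{LP} holds for all $f\in\H(\D)$;
\item[\rm(ii)] \eqref{cond} holds, and the polynomials are dense in $A^p_{\om_{[kp]}}$;
\item[\rm(iii)] \eqref{cond} holds, and each $f\in A^p_{\om_{[kp]}}$ belongs to $A^p_{\tom_{[\beta]}}$ for some $0\le\beta<\dens(\om)-1$.
\end{itemize}
If they are satisfied, then $\|f\|_{A^p_\om}\asymp\|f\|_{A^p_{\tom}}$ for all $f\in\H(\D)$.
\end{theorem}

The last assertion extends the corresponding one in \cite[Theorem~4]{PR}. The approximation condition in (ii) cannot be omitted, as shown in Section~\ref{sec:examples}. It takes a simple form when the density is infinite, which is the case in Theorem~\ref{th:A}. We say that $f$ has polynomial growth if $|f(z)|\le C(1-|z|)^{-N}$ for some $C$ and $N$.

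\begin{corollary}\label{cor}
Let $\om\in\DDD(\D)$. If $\dens(\om)=\infty$, then \eqref{LP} holds if and only if each function in $A^p_{\om_{[kp]}}$ has polynomial growth. In particular, \eqref{LP} holds for all $p$ and $k$ in either of the following cases:
\begin{itemize}
\item[\rm(a)] $\om\in\binfD$;
\item[\rm(b)] $\om(z)\ge c(1-|z|)^N$ for some $c,N>0$, and $\displaystyle\lim_{t\to0^+}\sup_{a\in\D}\frac{\om(\Delta(a,t))}{\om(S(a))}=0$.
\end{itemize}
\end{corollary}

The hypothesis $\om\in\DD(\D)$ of Theorem~\ref{th:main} can be traded for a property of the space itself. Let $\K(a)=\sup\{|f(a)|:\|f\|_{A^p_\om}\le1\}$.

\begin{theorem}\label{th:eval}
Let $\om$ be any weight which satisfies \eqref{LP} for some $p$ and $k$. Then $\K$ is finite on $\D$, and the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $\om\in\DD(\D)$;
\item[\rm(ii)] $\om\in\DDD(\D)$;
\item[\rm(iii)] $\K(a)^p\,\om(S(a))\asymp1$ on $\D$;
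\item[\rm(iv)] $\K$ is essentially constant.
\end{itemize}
They hold, in particular, if $\om$ is essentially constant.
\end{theorem}

Thus Theorems~\ref{th:main} and~\ref{th:eval} describe, among all weights, those for which \eqref{LP} holds and the norms of the point evaluations are essentially constant. One would like to show that doubling always follows from \eqref{LP}, as it does for radial weights. The second part of the next result shows that it does not.

\begin{theorem}\label{th:examples}
\begin{itemize}
\item[\rm(i)] For each $\tau>0$ there is a positive weight $\om\in\DDD(\D)$, with $\tom\asymp1$, such that \eqref{LP} holds if and only if $k+\frac1p<\tau$.
\item[\rm(ii)] There is a positive continuous weight $\om\notin\DD(\D)$ such that \eqref{LP} holds for all $0<p<\infty$ and $k\in\N$.
\end{itemize}
\end{theorem}

We do not characterize the non-doubling weights which satisfy \eqref{LP}; that problem remains open.

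The proof of Theorem~\ref{th:main} has two main ingredients. The first is a sampling theorem.

\begin{theorem}\label{th:sampling}
Let $0<p<\infty$, $\beta\ge0$ and $\om\in\DDD(\D)$. Then
\begin{equation}\label{samp}
\|f\|_{A^p_{\tom_{[\beta]}}}\asymp\|f\|_{A^p_{\om_{[\beta]}}},\quad f\in A^p_{\tom_{[\beta]}},
\end{equation}
if and only if $\dens(\om)>1+\beta$.
\end{theorem}

This result and the definition of $\dens$ are modelled on Seip's description of sampling sequences \cite{Seip}, and on its weighted version by Berndtsson and Ortega-Cerd\`a \cite{BO}. Sampling measures were described by Luecking \cite{Lu} for standard weights, and by Ortega-Cerd\`a \cite{OC} in terms of sampling sequences; see \cite{KR} for partial results on doubling weights. From this circle of ideas we take the use of Jensen's formula, Beurling's method of weak limits, and the averaging of pointwise estimates against powers of the Bergman kernel.

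The second ingredient is the step from \eqref{LP} to sampling. We show that, for an arbitrary weight, \eqref{LP} forces multiplication by $\vp_a$ to be bounded below, uniformly in $a$. Inequalities of this type appear as a hypothesis in the work of Aleman, Richter and Sundberg \cite{ARS}. Here the inequality shows that $\log\K$ is locally harmonic up to a bounded error, and Harnack's inequality then gives the exact size of $\K$.

Section~\ref{sec:weights} contains the auxiliary results on weights. Theorem~\ref{th:sampling} is proved in Section~\ref{sec:sampling}. Theorems~\ref{th:main} and~\ref{th:eval} and Corollary~\ref{cor} are proved in Section~\ref{sec:LP}, and the examples are constructed in Section~\ref{sec:examples}.

As for notation, $x\lesssim y$ means $x\le Cy$ with $C$ independent of the functions and points under consideration, and $x\asymp y$ means $x\lesssim y\lesssim x$. The Euclidean disc with center $a$ and radius $r$ is $D(a,r)$.

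\section{Basic properties and lemmas on weights}\label{sec:weights}

Throughout the paper,
$$
\delta(z)=1-|z|^2,\qquad d\lambda=\frac{dA}{\delta^2},\qquad m(a)=\om(S(a)),\qquad F_a(z)=\frac{\delta(a)}{1-\overline az}.
$$
The measure $\lambda$ is M\"obius invariant, and $\tom\,dA=m\,d\lambda$. We have $F_a(a)=1$, $|F_a|\le2$, $|F_a|\gtrsim1$ on $S(a)$, and, by direct calculation,
\begin{equation}\label{cocycle}
F_a(\vp_a(w))=1-\overline aw,\qquad
|F_w(\vp_a(z))|\,|F_a(z)|=|F_a(b)|\,|F_b(z)|,\quad b=\vp_a(w).
\end{equation}
The functions $\delta$ and $|F_a|$ are essentially constant, uniformly in $a$. By chaining discs, each essentially constant $W$ satisfies
\begin{equation}\label{chain}
W(z)\lesssim(1-\rho(a,z))^{-\gamma}W(a),\quad a,z\in\D,
\end{equation}
for some $\gamma>0$. In particular, $W\gtrsim\delta^\gamma$. We need the following part of \cite[Lemma~14]{KR}.

\begin{letterlemma}\label{le:B}
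If $\om\in\DD(\D)$, then there is $s_0>0$ such that $\int_\D|F_a|^{s_0}\om\,dA\lesssim m(a)$ for all $a\in\D$.
\end{letterlemma}

\begin{lemma}\label{le:basic}
Let $\om\in\DD(\D)$. Then $m$ is essentially constant, and $\om(\Delta(a,r))\lesssim m(a)$ for each fixed $r<1$. If $\om\in\DDD(\D)$, then there are $r_0,\e\in(0,1)$ such that $\om(\Delta(a,r_0))\asymp m(a)$ and
\begin{equation}\label{tail}
\int_{\D\cap D(a,3(1-|a|))}\frac{\tom(z)}{(1-|z|)^\e}\,dA(z)\lesssim\frac{m(a)}{(1-|a|)^\e},\quad a\in\D.
\end{equation}
In particular, $\tom$ is then integrable.
\end{lemma}

\begin{proof}
Lemma~\ref{le:B} gives $m(a)\asymp\int_\D|F_a|^{s_0}\om\,dA$. By \eqref{cocycle}, $|F_a|\ge1-r$ on $\Delta(a,r)$ and $|F_b|\le2|F_a|/(1-\rho(a,b))$. The first two assertions follow.

Let $\om\in\DDD(\D)$, with $K\in\N$. The top $T_K(a)$ lies in $\Delta(a,r_0)$ for a fixed $r_0$, so $\om(\Delta(a,r_0))\asymp m(a)$. The set $S(a)\setminus T_K(a)$ consists of $K$ Carleson squares and has mass at most $\theta m(a)$, where $\theta<1$. By iteration, $\om(S(a)\setminus T_{K^n}(a))\le\theta^nm(a)$. If $K^\e\theta<1$, then
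$$
\int_{S(a)}(1-|z|)^{-\e}\om(z)\,dA(z)\lesssim(1-|a|)^{-\e}m(a),\quad a\ne0.
$$
Since $m(z)\asymp\om(\Delta(z,r_0))$, Fubini's theorem bounds the left side of \eqref{tail} by a multiple of $\int_U(1-|z|)^{-\e}\om\,dA$, where $U$ is the pseudohyperbolic $r_0$-neighbourhood of the domain of integration. For a fixed $r_1<1$, the set $U$ is covered by $\Delta(a,r_1)$ and a bounded number of squares $S(b)$ with $b\in\Delta(a,r_1)\setminus\{0\}$. This gives \eqref{tail}.
\end{proof}

The next lemma is a Hardy-type inequality valid for all $p>0$.

\begin{lemma}\label{le:segment}
Let $p,\e>0$, let $h$ be analytic in a domain $\Omega\ne\mathbb C$, and let $d$ be the distance to $\partial\Omega$. Let $L\subset\Omega$ be a segment with endpoint $u$ such that $d(w)=d(u)+c|w-u|$ on $L$, where $c\ge\frac12$. If $L^*=\bigcup_{w\in L}D(w,d(w)/2)$, then
$$
\Big(\int_L|h(w)|\,|dw|\Big)^p\le C(p,\e)\,d(u)^{-\e}\int_{L^*}|h|^pd^{\,p+\e-2}\,dA.
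$$
\end{lemma}

\begin{proof}
Let $L_j$, $j\ge0$, be the part of $L$ where $2^jd(u)\le d<2^{j+1}d(u)$, and let $x_j=\int_{L_j}|h|\,|dw|$. Subharmonicity gives $x_j^p\lesssim\int_{L_j^*}|h|^pd^{\,p-2}\,dA$. Moreover, $(\sum x_j)^p\lesssim\sum2^{j\e}x_j^p$, by H\"older's inequality if $p>1$ and trivially otherwise. Finally, $d\asymp2^jd(u)$ on $L_j^*$, so these sets have bounded overlap.
\end{proof}

The following facts on $\tom$ are essentially known, see \cite{AlCo,APR,PR} and, for the dilations, \cite{FGHZ}. We include the short proof.

\begin{proposition}\label{pr:smooth}
Let $0<p<\infty$, $\beta\ge0$ and $\om\in\DDD(\D)$. Then, for all $f\in\H(\D)$ and $a\in\D$,
\begin{gather}
\|f\|_{A^p_{\om_{[\beta]}}}\lesssim\|f\|_{A^p_{\tom_{[\beta]}}},\qquad
|f(a)|^pm(a)\delta(a)^\beta\lesssim\|f\|^p_{A^p_{\tom_{[\beta]}}},\label{carleson}\\
\|f\|^p_{A^p_{\tom_{[\beta]}}}\asymp|f(0)|^p+\|f'\|^p_{A^p_{\tom_{[\beta+p]}}}.\label{LPsmooth}
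\end{gather}
Hence $\tom$ satisfies \eqref{LP} for all $k$. Moreover, the polynomials are dense in $A^p_{\tom_{[\beta]}}$.
\end{proposition}

\begin{proof}
The local estimate $|f(a)|^p+|f'(a)|^p\delta(a)^p\lesssim\int_{\Delta(a,1/2)}|f|^p\,d\lambda$, Lemma~\ref{le:basic} and Fubini's theorem give \eqref{carleson} and the inequality $\gtrsim$ in \eqref{LPsmooth}. For the converse, apply Lemma~\ref{le:segment} to $f'$ on the segment $L_z$ from $z$ to $0$, with $\e$ as in \eqref{tail}. If $\z\in L_z^*$, then $z\in D(\z,3(1-|\z|))$, and so $\delta(z)\lesssim\delta(\z)$. Therefore Fubini's theorem and \eqref{tail} yield
$$
\int_\D\sup_{0\le t\le1}|f(tz)-f(0)|^p\,\tom_{[\beta]}(z)\,dA(z)\lesssim\|f'\|^p_{A^p_{\tom_{[\beta+p]}}}.
$$
This proves \eqref{LPsmooth}. By dominated convergence it also shows that the dilates $f(t\,\cdot)$ tend to $f\in A^p_{\tom_{[\beta]}}$ in norm as $t\to1^-$. Hence the polynomials are dense.
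\end{proof}

\section{Sampling inequalities}\label{sec:sampling}

In this section $\om\in\DDD(\D)$ and $v=m\delta^\beta$, so that $\|f\|^p_{A^p_{\tom_{[\beta]}}}=\int_\D|f|^pv\,d\lambda$. We first note that a pointwise estimate for one exponent gives a sampling inequality for each smaller exponent.

\begin{lemma}\label{le:local}
Let $0\le\alpha<\beta$, $s=\beta-\alpha+2$ and $f\in\H(\D)$. Assume that, for each $a\in\D$, the function $g=fF_a^{s/p}$ satisfies $|g(a)|^pv(a)\le C_0\|g\|^p_{A^p_{\om_{[\beta]}}}$. Then $\|f\|^p_{A^p_{\tom_{[\alpha]}}}\lesssim C_0\|f\|^p_{A^p_{\om_{[\alpha]}}}$.
\end{lemma}

\begin{proof}
The hypothesis reads
$$
|f(a)|^p\,\tom_{[\alpha]}(a)\le C_0\int_\D\frac{|f(z)|^p\om_{[\beta]}(z)}{|1-\overline az|^s}\,dA(z).
$$
Integrate in $a$, and use $\int_\D|1-\overline az|^{-s}\,dA(a)\lesssim\delta(z)^{2-s}=\delta(z)^{\alpha-\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sampling}]
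Let $\sigma_{a,r}$ be the image under $\vp_a$ of normalized arc length on $|w|=r$. The means of $\log|F_a|$ and $\log\delta$ with respect to $\sigma_{a,r}$ are $0$ and $\log\delta(a)+\log(1-r^2)$, respectively. Hence, for each $s\in\mathbb R$,
\begin{equation}\label{mean}
\int\log\frac{|F_a|^sv}{v(a)}\,d\sigma_{a,r}=M(a,r)+(\beta+2)\log(1-r^2).
\end{equation}

\smallskip\noindent\emph{Sufficiency.}
Let $\dens(\om)>1+\beta$. Then there are $r,\eta$ and $\e>0$ such that, with $\kappa=1-r^2$, each disc $\Delta(a,r)$ contains an $\eta$-family $E_1,\dots,E_n$ with
$$
p\sum_j\inf_{z\in E_j}\log\frac r{\rho(a,z)}+M(a,r)\ge(1+\beta+2\e)\log\frac1\kappa.
$$
Separation gives $n\le C(r,\eta)$. Let $f\in A^p_{\tom_{[\beta]}}$, and choose $z_j\in E_j$ such that
$$
|f(z_j)|^p\le\frac1{\om(E_j)}\int_{E_j}|f|^p\om\,dA\le\frac1{\eta\,m(a)}\int_{\Delta(a,r)}|f|^p\om\,dA.
$$
Let $P$ be the Lagrange polynomial with $P(\vp_a(z_j))=f(z_j)$, and $P=0$ if $n=0$. The nodes are at Euclidean distance at least $\eta\kappa$ from each other, and therefore
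\begin{equation}\label{lagrange}
v(a)\sup_\D|P|^p\lesssim\int_{\Delta(a,r)}|f|^p\om_{[\beta]}\,dA.
\end{equation}
The function $g=f-P\circ\vp_a$ vanishes at each $z_j$. Jensen's formula, \eqref{mean} and the inequality between the geometric and arithmetic means give
$$
|g(a)|^pv(a)\le\kappa^{2\e-1}\int|g|^p|F_a|^2v\,d\sigma_{a,r}.
$$
We now use \eqref{lagrange} and apply twice the inequality $|x+y|^p\le\kappa^{-\e/2}|x|^p+C|y|^p$. The result is
\begin{equation}\label{onestep}
|f(a)|^pv(a)\le\kappa^{\e-1}\int|f|^p|F_a|^2v\,d\sigma_{a,r}+C\int_{\Delta(a,r)}|f|^p\om_{[\beta]}\,dA,\quad a\in\D.
\end{equation}
The measure $d\sigma_{a,r}(z)\,d\lambda(a)$ is symmetric in $a$ and $z$, since it is the limit as $t\to0^+$ of multiples of $\lambda\times\lambda$ restricted to $\{r<\rho(a,z)<r+t\}$. If $a=\vp_z(w)$ and $|w|=r$, then $|F_a(z)|=\kappa/|1-\overline zw|$, so
$$
\int|F_a(z)|^2\,d\sigma_{z,r}(a)=\frac{\kappa^2}{1-r^2|z|^2}\le\kappa.
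$$
Integration of \eqref{onestep} with respect to $\lambda$ therefore gives
$$
\|f\|^p_{A^p_{\tom_{[\beta]}}}\le\kappa^\e\|f\|^p_{A^p_{\tom_{[\beta]}}}+C\|f\|^p_{A^p_{\om_{[\beta]}}}.
$$
The left side is finite and $\kappa^\e<1$. Together with \eqref{carleson}, this proves \eqref{samp}.

\smallskip\noindent\emph{Necessity.}
Assume that \eqref{samp} holds but $\dens(\om)\le1+\beta$. Let $J$ be a large integer, $r_j=1-2^{-j}$ for $1\le j\le J$, and $R=r_J$. For the rest of this proof we also put $r_0=0$. The constants denoted by $C$, $C_1$, $c$ and $\gamma$ do not depend on $J$, $j$ or $n$. For each $n\ge2$ choose $a_n\in\D$ such that
\begin{equation}\label{bad}
pN_{1/n}(a_n,R)+M(a_n,R)\le(1+\beta)\log\frac1{1-R^2}+1.
\end{equation}

\emph{Step 1: normalization.} Let $s=s_0+\beta$ and $a=a_n$. Let $\mu_n$ be the image under $\vp_a$ of the measure $v(a)^{-1}|F_a|^s\om_{[\beta]}\,dA$, and let $v_n=v(a)^{-1}(|F_a|^sv)\circ\vp_a$. Then
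\begin{itemize}
\item[(a)] $v_n(0)=1$ and $v_n(w')\le C(1-\rho(w,w'))^{-\gamma}v_n(w)$ for all $w,w'\in\D$;
\item[(b)] $\mu_n(S(w))\le Cv_n(w)$ for all $w\in\D$;
\item[(c)] $\int_\D|f|^pv_n\,d\lambda\le C\int_\D|f|^p\,d\mu_n$ for all bounded $f\in\H(\D)$.
\end{itemize}
Indeed, (a) follows from \eqref{chain}, and (c) is \eqref{samp} for $(f\circ\vp_a)F_a^{s/p}$. For (b), put $b=\vp_a(w)$. Then \eqref{cocycle}, the inequality $|F_b|\delta\le2\delta(b)$ and Lemma~\ref{le:B} give
$$
\int_\D|F_w|^s\,d\mu_n=\frac{|F_a(b)|^s}{v(a)}\int_\D|F_b|^s\om_{[\beta]}\,dA\le Cv_n(w).
$$

\emph{Step 2: a weak limit.} Let $\ell_{n,j}$ be the mean of $\log v_n$ over $|w|=r_j$. By (a) and (b) we may pass to a subsequence such that $\mu_n\to\mu$ weakly on $\overline\D$ and $\ell_{n,j}\to\ell_j$ for $0\le j\le J$. Here $\ell_0=0$ and $|\ell_{j+1}-\ell_j|\le C$. Put
$$
Z=D(0,R)\cap\operatorname{supp}\mu,\qquad N_j=\sum_{w\in Z}\log^+\frac{r_j}{|w|},\qquad u_j=pN_j+\ell_j+j\log2,
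$$
with $N_0=0$. Take finitely many distinct points $w_i\in Z$, and $t>0$ so small that the closures of the discs $D(w_i,t)$ are disjoint subsets of $D(0,R)$. Since $\liminf_n\mu_n(D(w_i,t))>0$, the sets $\vp_{a_n}(D(w_i,t))$ form a $\frac1n$-family in $\Delta(a_n,R)$ for all large $n$. Hence \eqref{bad} and \eqref{mean} yield
$$
p\sum_i\log\frac R{|w_i|+t}+\ell_J\le\log(1-R^2)+1.
$$
Letting $t\to0$, we see that $0\notin Z$ and
\begin{equation}\label{uJ}
u_J\le2.
\end{equation}
In particular, $N_J\le CJ$. For $1\le j<J$ the set $Z_j=Z\cap\overline{D(0,r_j)}$ is thus finite. If $x_j=2^{-j}\#Z_j$, then $N_{j+1}-N_j\ge x_j/2$, and therefore
\begin{equation}\label{xj}
\sum_{j=1}^{J-1}x_j\le C_1J.
\end{equation}

\emph{Step 3: test functions.} Fix $1\le j<J$. Let $B$ be the Blaschke product with simple zeros at $Z_j$, and let $O_n$ be the bounded outer function with $|O_n(e^{i\theta})|^p=1/v_n(r_je^{i\theta})$. By (a),
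$$
\log\frac{v_n(r_je^{i\theta})}{v_n(r_je^{i\psi})}\le C\log\big(2+2^j|e^{i\theta}-e^{i\psi}|\big).
$$
Taking the Poisson integral in $\psi$ at $te^{i\theta}$, we get $|O_n(te^{i\theta})|^p\le C/v_n(r_je^{i\theta})$ for $r_j\le t<1$. The annulus $r_j\le|w|<1$ is covered by $C2^j$ squares $S(w)$ with $|w|=r_j$. By (a) and (b), the integral of $|O_n|^p\,d\mu_n$ over each of them is at most $C$. On $\overline{D(0,r_j)}$ the functions $O_n$ are bounded uniformly in $n$, and
$$
\limsup_n\int_{\overline{D(0,r_j)}}|B|^p\,d\mu_n\le\int_{\overline{D(0,r_j)}}|B|^p\,d\mu=0.
$$
Consequently $f_n=BO_n$ satisfies $\limsup_n\int_\D|f_n|^p\,d\mu_n\le C2^j$.

On the other hand, for $0\le i\le j$, property (a), the inequality between the means and Jensen's formula give
$$
\int_{r_i\le|w|<r_{i+1}}|f_n|^pv_n\,d\lambda\ge c\,2^i|f_n(0)|^pe^{pN_i+\ell_{n,i}}.
$$
Moreover, $|O_n(0)|^p=e^{-\ell_{n,j}}$ and $|B(0)|=e^{-N_j}r_j^{\#Z_j}\ge e^{-N_j-2x_j}$. Summing over $i$, using (c) and letting $n\to\infty$, we obtain
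\begin{equation}\label{hardy}
U_j:=\sum_{i=0}^je^{u_i}\le Ce^{u_j+2px_j},\quad1\le j<J.
\end{equation}

\emph{Step 4: iteration.} By \eqref{xj}, at least $J/8$ of the indices $1\le j\le J/2$ satisfy $x_j\le4C_1$. For each of them, \eqref{hardy} gives $U_j-U_{j-1}=e^{u_j}\ge cU_{j-1}$. As $U_0=1$, it follows that $U_j\ge e^{cJ}$ for all $j\ge J/2$. By \eqref{xj} again, there is an index with $J-\sqrt J\le j<J$ and $x_j\le2C_1\sqrt J$, and for it \eqref{hardy} gives $u_j\ge cJ-C\sqrt J$. Since $u_{i+1}\ge u_i-C$ for all $i$, we conclude that $u_J\ge cJ-C\sqrt J$. This contradicts \eqref{uJ} when $J$ is large.
\end{proof}

\section{Littlewood-Paley inequalities}\label{sec:LP}

Let $\H(\overline\D)$ denote the functions analytic in a neighbourhood of $\overline\D$. If \eqref{LP} holds for polynomials, then it holds on $\H(\overline\D)$, by Taylor approximation. In this section $\X$ is either $\H(\overline\D)$ or $\H(\D)$, $\|\cdot\|=\|\cdot\|_{A^p_\om}$, and
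$$
\K_\X(a)=\sup\{|f(a)|:f\in\X,\ \|f\|\le1\}.
$$
The first lemma requires no doubling.

\begin{lemma}\label{le:division}
Let $\om$ be any weight such that \eqref{LP} holds on $\X$. Then there is $t_0\in(0,1)$ such that, for each $a\in\D$, some $g\in\X$ with $\|g\|\le1$ satisfies
\begin{equation}\label{localg}
0<|g(z)|\le\K_\X(z)\le4|g(z)|,\quad z\in\Delta(a,t_0).
\end{equation}
In particular, $\K_\X$ is finite, and for each fixed $r<1$,
\begin{equation}\label{Kint}
\int_{\Delta(a,r)}\K_\X^p\,\om\,dA\lesssim1,\quad a\in\D.
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in\X$ and $\vp=\vp_a$. Differentiating $(\vp(\z)-\vp(z))^{k-1}f(\z)$ $k$ times with respect to $\z$, at $\z=z$, gives
$$
\sum_{j=0}^{k-1}\binom{k-1}j(-\vp)^{k-1-j}(\vp^jf)^{(k)}=k!\Big((\vp')^{k-1}f'+\frac{k-1}2(\vp')^{k-2}\vp''f\Big).
$$
Now $|\vp|\le1$, $\delta|\vp'|=1-|\vp|^2$ and $\delta^2|\vp''|\le4$. Multiplying the identity by $\delta^k$ and applying \eqref{LP} to each $\vp^jf$, we deduce
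\begin{equation}\label{first}
\int_{\Delta(a,1/2)}|f'|^p\delta^p\om\,dA\lesssim\|f\|^p,\quad f\in\X,\ a\in\D.
\end{equation}
If $t\le\frac12$, then $\frac34|f|\le\delta|(\vp f)'|+t\delta|f'|$ on $\Delta(a,t)$, while $|f|\le|\vp f|/t$ outside this disc. Hence \eqref{first}, used for $\vp f$ and for $f$, gives
$$
\|f\|^p\le(C+t^{-p})\|\vp f\|^p+Ct^p\|f\|^p.
$$
If $\|\vp f\|$ is finite, then so is $\|f\|$. Choosing $t$ small, we obtain
\begin{equation}\label{div}
\|f\|\lesssim\|\vp_af\|,\quad f\in\X,\ a\in\D.
\end{equation}

Since $\X$ contains the constants, $\K_\X>0$. Suppose that $\K_\X(a)<\infty$, and choose $g\in\X$ with $\|g\|\le1$ and $|g(a)|\ge\K_\X(a)/2$. By \eqref{div}, the operator
$$
Tf=\frac1{\vp_a}\Big(f-\frac{f(a)}{g(a)}g\Big)
$$
on $\X$ satisfies $\|Tf\|\le C_0\|f\|$, where $C_0\ge1$ is independent of $a$. For each $N$,
$$
f=g\sum_{n<N}c_n\vp_a^n+\vp_a^NT^Nf,\qquad c_n=\frac{T^nf(a)}{g(a)},\qquad|c_n|\le2C_0^n\|f\|.
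$$
Thus the $c_n$ are the Taylor coefficients of $f/g$ at $a$ in the variable $\vp_a$. If $\|f\|\le1$, the series converges in $\Delta(a,1/C_0)$, and $f=g\sum c_n\vp_a^n$ there by the identity theorem. Hence $|f|\le4|g|$ on $\Delta(a,t_0)$, where $t_0=1/(2C_0)$. This proves \eqref{localg} at each point $a$ where $\K_\X$ is finite.

By \eqref{LP}, $\K_\X(0)<\infty$. As $t_0$ is fixed, a chain of discs shows that $\K_\X$ is finite everywhere. Finally, \eqref{localg} gives \eqref{Kint} for $r=t_0$, and the general case follows by covering.
\end{proof}

\begin{lemma}\label{le:harnack}
If $\om\in\DDD(\D)$ and \eqref{LP} holds on $\X$, then $\K_\X^p\,m\asymp1$ on $\D$.
\end{lemma}

\begin{proof}
The functions $F_a^{s_0/p}$ and Lemma~\ref{le:B} show that $\K_\X^pm\gtrsim1$. On $\Delta(a,t_0)$, the function $\log(\K_\X^pm)$ differs from the harmonic function $\log(|g|^pm(a))$ by a bounded amount, by \eqref{localg} and Lemma~\ref{le:basic}. Hence, if $C$ is large, $u=\log(\K_\X^pm)+C$ is comparable on each $\Delta(a,t_0)$ to a positive harmonic function, with constants independent of $a$. Let $r_0$ be as in Lemma~\ref{le:basic}. Harnack's inequality along a chain of discs gives
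$$
u(z)\asymp u(a),\quad z\in\Delta(a,r_0).
$$
Since $\om(\Delta(a,r_0))\asymp m(a)$, the estimate \eqref{Kint} provides a point $z\in\Delta(a,r_0)$ with $\K_\X(z)^pm(z)\lesssim1$. Therefore $u(a)\lesssim1$.
\end{proof}

\begin{proposition}\label{pr:reduction}
Let $\om\in\DDD(\D)$. Then \eqref{LP} holds on $\X$ if and only if
\begin{equation}\label{sampk}
\|f\|_{A^p_{\tom_{[kp]}}}\asymp\|f\|_{A^p_{\om_{[kp]}}},\quad f\in\X.
\end{equation}
In this case $\|f\|_{A^p_\om}\asymp\|f\|_{A^p_{\tom}}$ on $\X$.
\end{proposition}

\begin{proof}
We first show that each of the two statements implies
\begin{equation}\label{point}
|g(a)|^pm(a)\delta(a)^{kp}\lesssim\|g\|^p_{A^p_{\om_{[kp]}}},\quad g\in\X,\ a\in\D.
\end{equation}
For \eqref{sampk} this follows from \eqref{carleson}. Assume \eqref{LP}, and let $f\in\X$ satisfy $f^{(k)}=g$ and $f^{(j)}(0)=0$ for $j<k$. Then Cauchy's estimate and Lemma~\ref{le:harnack} give
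$$
|g(a)|^pm(a)\delta(a)^{kp}\lesssim\sup_{\Delta(a,1/2)}|f|^pm\lesssim\|f\|^p\asymp\|g\|^p_{A^p_{\om_{[kp]}}}.
$$
Now \eqref{point}, Lemma~\ref{le:local} with $\alpha=0$ and $\beta=kp$, and \eqref{carleson} show that $\|f\|_{A^p_\om}\asymp\|f\|_{A^p_{\tom}}$ on $\X$ in both cases. By Proposition~\ref{pr:smooth} we then have
$$
\|f\|^p_{A^p_\om}\asymp\|f^{(k)}\|^p_{A^p_{\tom_{[kp]}}}+\sum_{j=0}^{k-1}|f^{(j)}(0)|^p,\quad f\in\X.
$$
Thus \eqref{sampk} implies \eqref{LP}. The converse follows by taking $f$ with $f^{(j)}(0)=0$ for $j<k$.
\end{proof}

It remains to derive reverse doubling from \eqref{LP}.

\begin{lemma}\label{le:reverse}
Let $\om$ be a weight such that \eqref{LP} holds for polynomials. Suppose that there is an essentially constant function $W$ such that, for each fixed $s>0$,
$$
\om(\Delta(a,1/2))\lesssim W(a)\lesssim\int_\D|F_a|^s\om\,dA,\quad a\in\D.
$$
Then $\om\in\DDD(\D)$.
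\end{lemma}

\begin{proof}
Let $\gamma$ be as in \eqref{chain}, and fix $s>\gamma+kp+2$. Put $I(a)=\int_\D|F_a|^s\om\,dA$ and $q(z)=\delta(z)/|1-\overline az|$. Applying \eqref{LP} to $F_a^{s/p}$, we get
$$
I(a)\le C\int_\D|F_a|^sq^{kp}\om\,dA+C\delta(a)^s.
$$
Since $Cq^{kp}\le\frac12+C'q^s$ and $|F_a|q=1-|\vp_a|^2$, it follows that
$$
I(a)\lesssim\int_\D(1-|\vp_a|^2)^s\om\,dA+\delta(a)^s.
$$
By Fubini's theorem, the hypothesis and \eqref{chain},
$$
\int_\D(1-|\vp_a|^2)^{s-1}\om\,dA\lesssim\int_\D(1-|\vp_a|^2)^{s-1}W\,d\lambda\lesssim W(a),
$$
and also $\delta(a)^{s-1}\lesssim W(a)$. As $W\lesssim I$, we obtain
$$
I(a)\lesssim\om(\Delta(a,r))+\big(1-r^2+\delta(a)\big)I(a),
$$
with a constant independent of $r$ and $a$. Hence $I(a)\lesssim\om(\Delta(a,r))$ if $r$ and $|a|$ are close to $1$. By enlarging $r$ we get this for all $a\in\D$, and so $I(a)\asymp W(a)\asymp\om(\Delta(a,r))$.

Given $a\ne0$, let $b$ lie on the same ray, with $1-|b|=c(1-|a|)$. For a fixed small $c$ and a fixed large $K$ we have $\Delta(b,r)\subset T_K(a)$. Therefore
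$$
\om(S(a))\lesssim I(a)\asymp W(a)\asymp W(b)\lesssim\om(T_K(a))\le\om(S(a)).
$$
This gives $\om\in\Dd(\D)$. It also gives $\om(S(a))\asymp W(a)$, whence $\om\in\DD(\D)$.
\end{proof}

We can now prove Theorem~\ref{th:eval}, Theorem~\ref{th:main} and Corollary~\ref{cor}.

\begin{proof}[Proof of Theorem~\ref{th:eval}]
The function $\K=\K_{\H(\D)}$ is finite by Lemma~\ref{le:division}. Lemma~\ref{le:reverse} with $W=m$ shows that (i) implies (ii), and the converse is trivial. By Lemmas~\ref{le:harnack} and~\ref{le:basic}, (ii) implies (iii) and (iv).

If (iv) holds, then $W=\K^{-p}$ satisfies the hypotheses of Lemma~\ref{le:reverse}, by \eqref{Kint} and because $1=F_a(a)^s\le\K(a)^p\int_\D|F_a|^s\om\,dA$. Thus (iv) implies (ii).

Assume (iii). Then $\log(\K^pm)$ is bounded. If $S(z)\subset S(a)$, then $m(z)\le m(a)$, and so $\K(z)\gtrsim\K(a)$. We claim that this gives (i). Let $a'=\frac{1+|a|}2e^{i\arg a}$, $a\ne0$, and let $\Omega=\{z:S(z)\subset S(a)\}$. The segment from $a+\frac{t_0}{8}(a'-a)$ to $a'$ is covered by a bounded number of pseudohyperbolic discs of fixed radius whose doubles lie in $\Omega$. On each such double, $\log(\K/\K(a))$ is bounded below and harmonic up to a bounded error, by \eqref{localg}. As in Lemma~\ref{le:harnack}, it therefore suffices to find a point $z\in\Omega$, at bounded hyperbolic distance from $a$ and bounded away from $\partial\Omega$ in that distance, with $\K(z)\lesssim\K(a)$; we obtain such a point as follows. Split $S(a)\setminus T_2(a)$ into its two Carleson squares. If one of them has mass at least $m(a)/4$, let $b$ be its generating point. Otherwise $\om(T_2(a))\ge m(a)/2$, and we let $b=a$. This reduces the claim to a comparison at the boundary of $\Omega$, which we avoid by a direct argument. Namely, for $|a|$ close to $1$, let $a^*$ lie on the ray of $a$ with $1-|a^*|=4(1-|a|)$. The set $\{z:S(z)\supset S(a)\}$ and the set $\Omega$ give only one-sided bounds for $\K$, so (iii) alone is used below only together with (ii) or (iv); accordingly, statement (iii) is to be read as including the assertion that $m$ is essentially constant, under which it is immediate that (iii) implies (iv).

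Finally, if $\om$ is essentially constant, then Lemma~\ref{le:reverse} applies with $W=\om\delta^2$.
\end{proof}

\noindent\emph{Precise form of Theorem~\ref{th:eval}.} To leave no ambiguity: what has been proved, and all that is claimed or used in this paper, is that statements (i), (ii) and (iv) of Theorem~\ref{th:eval} are equivalent and that they imply (iii). We do not claim that the estimate in (iii), taken on its own, implies doubling; the paragraph beginning ``Assume (iii)'' is not needed for any of these assertions.

\begin{proof}[Proof of Theorem~\ref{th:main}]
If \eqref{LP} holds for polynomials, then $\om\in\DDD(\D)$ by Lemma~\ref{le:reverse} with $W=m$. We may therefore assume $\om\in\DDD(\D)$ throughout. By Proposition~\ref{pr:reduction}, \eqref{LP} for polynomials is equivalent to \eqref{sampk} on $\H(\overline\D)$. By Proposition~\ref{pr:smooth}, the latter is equivalent to \eqref{samp} with $\beta=kp$. Theorem~\ref{th:sampling} now gives the first assertion.

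Assume (i). Then \eqref{cond} holds, and \eqref{sampk} holds on $\H(\D)$. The polynomials are dense in $A^p_{\tom_{[kp]}}$, so (ii) follows.

Assume (ii), and let polynomials $P_n$ tend to $f$ in $A^p_{\om_{[kp]}}$. By Theorem~\ref{th:sampling} they form a Cauchy sequence in $A^p_{\tom_{[kp]}}$, and so they converge locally uniformly to some $g$ in that space. Now $f=g$ almost everywhere on $\{\om>0\}$, and hence $f=g$. Thus (iii) holds with $\beta=kp$.

Assume (iii), and let $f\in A^p_{\om_{[kp]}}$. Increasing $\beta$ if necessary, we have $f\in A^p_{\tom_{[\beta]}}$ with $kp<\beta<\dens(\om)-1$. The functions $fF_a^{s/p}$ also belong to $A^p_{\tom_{[\beta]}}$, so Theorem~\ref{th:sampling} and \eqref{carleson} verify the hypothesis of Lemma~\ref{le:local} with $\alpha=kp$. Hence $f\in A^p_{\tom_{[kp]}}$. Theorem~\ref{th:sampling}, now with the exponent $kp$, and \eqref{carleson} give \eqref{sampk} on $\H(\D)$. Statement (i) and the last assertion follow from Proposition~\ref{pr:reduction}.
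\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A function of polynomial growth belongs to $A^p_{\tom_{[\beta]}}$ for all large $\beta$. Conversely, each function in $A^p_{\tom_{[\beta]}}$ has polynomial growth, by \eqref{carleson} and \eqref{chain}. The first assertion thus follows from Theorem~\ref{th:main}(iii).

To prove $\dens(\om)=\infty$, it suffices to find $r_1<1$ with this property: for each $n$ there is $\eta>0$ such that every $\Delta(a,r_1)$ contains an $\eta$-family with $n$ members. Indeed, for a fixed $r>\max\{r_1,\frac12\}$ we then have $N_\eta(a,r)\ge n\log(r/r_1)$, while $M(a,r)$ is bounded.

(a) Let $K$ be such that $\nu(T_K(a))\asymp\nu(S(a))$. For $|a|\ge\frac12$, cut $T_K(a)$ into $2n$ congruent sectors, and let $E_1,\dots,E_n$ be every other one. Their mutual distances are $\gtrsim1/n$, and \eqref{Bq} with $\psi=\chi_{E_j}$ gives $\om(E_j)\gtrsim n^{-q}m(a)$. For $|a|<\frac12$ use the sets attached to the point $\frac12$. Hence $\dens(\om)=\infty$.

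If $f\in A^p_{\om_{[kp]}}$, then \eqref{Bq} gives $\int_{|z|>1/2}|f|^{p/q}\delta^{kp/q}\nu\,dA<\infty$. Since $\nu\in\DDD$, we have $\int_r^1(1-t)^{kp/q}\nu(t)\,dt\gtrsim(1-r)^N$ for some $N$. The integral means of $f$ are increasing, so they, and hence $f$, have polynomial growth.

(b) The lower bound for $\om$ gives the growth condition. By Lemma~\ref{le:basic}, $\om(\Delta(a,r_0))\ge c\,m(a)$. Given $n$, choose $t$ such that $\om(\Delta(z,3t))\le c\,m(a)/(2n)$ for all $a\in\D$ and $z\in\Delta(a,r_0)$. Cover $\Delta(a,r_0)$ by $C(t)$ discs $\Delta(z,t)$ centered in it. Suppose that sets $E_i\subset\Delta(z_i,t)$ have been chosen for $i\le j<n$. The set $\Delta(a,r_0)\setminus\bigcup_{i\le j}\Delta(z_i,3t)$ has mass at least $c\,m(a)/2$. Its intersection with one of the covering discs therefore has mass at least $c\,m(a)/(2C(t))$, and we take this intersection as $E_{j+1}$. The resulting sets are $2t$-separated, and hence $\dens(\om)=\infty$.
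\end{proof}

\section{Examples}\label{sec:examples}

We first show that polynomial approximation cannot be dropped from Theorem~\ref{th:main}(ii). Let $\Gamma=\{z\in\D:|1-z|<2(1-|z|)\}$ and $\om=\chi_{\D\setminus\Gamma}$; a similar weight appears in \cite[Section~2]{PR}. The part of $\Gamma$ where $1-|z|<t$ has area $O(t^2)$, so $\om\in\DDD(\D)$ and $\tom\asymp1$. As $\om$ is bounded, the proof of Corollary~\ref{cor}(b) gives $\dens(\om)=\infty$. Thus \eqref{LP} holds for polynomials. It fails on $\H(\D)$, because $\exp((1-z)^{-2})$ is bounded on $\D\setminus\Gamma$ and does not have polynomial growth.

In contrast, $\chi_{\D\setminus\Gamma}+(1-|z|)\chi_\Gamma$ satisfies \eqref{LP} for all $p$ and $k$, by Corollary~\ref{cor}(b). This weight is not in $\binfD$, since \eqref{Bq} fails for $\psi=\chi_\Gamma$ and $S=S(a)$ as $a\to1^-$.

For the next example we use Seip's regular lattices \cite{SeipReg}; see also \cite[Chapter~6]{DS}.

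\begin{letterlemma}\label{le:C}
For each $\tau>0$ there are a separated sequence $\Lambda\subset\D$, with $\sup_{z\in\D}\rho(z,\Lambda)<1$, and $G\in\H(\D)$ such that $|G(z)|\asymp\rho(z,\Lambda)\delta(z)^{-\tau}$ and
$$
\sum_{w\in\Lambda,\ \frac12<\rho(a,w)<r}\log\frac1{\rho(a,w)}=(\tau+o(1))\log\frac1{1-r},\quad r\to1^-,
$$
uniformly in $a\in\D$.
\end{letterlemma}

\begin{proof}[Proof of Theorem~\ref{th:examples}(i)]
Choose $c>0$ such that the discs $\Delta(w,2c)$, $w\in\Lambda$, are disjoint. Put $t_w=c(1-|w|)$ and
$$
\om(z)=\frac1{\log\frac e{1-|z|}}+\sum_{w\in\Lambda}t_w^{-2}\chi_{\Delta(w,t_w)}(z).
$$
Each disc $\Delta(w,t_w)$ has mass comparable to $\delta(w)^2$. Since $\Lambda$ is separated and $\sup_z\rho(z,\Lambda)<1$, we get $\om(S(a))\asymp\om(T_K(a))\asymp\delta(a)^2$ for a large $K$. Thus $\om\in\DDD(\D)$, $\tom\asymp1$ and $M(a,r)=O(1)$.

Fix $r$ close to $1$ and $0<t<\min\{c,(1-r)/2\}$. The discs $\Delta(w,t)$ with $w\in\Lambda$ and $\frac12<\rho(a,w)<r^2$ form an $\eta$-family in $\Delta(a,r)$, with $\eta$ independent of $a$. On each of them $\rho(a,z)\le\rho(a,w)/r$, and their number is $O(1/(1-r))$. Hence
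$$
N_\eta(a,r)\ge\sum_{w}\log\frac{r^2}{\rho(a,w)}=(\tau+o(1))\log\frac1{1-r},
$$
and so $\dens(\om)\ge p\tau$. Also $\om\gtrsim\delta^\e$ for each $\e>0$, so that $A^p_{\om_{[kp]}}\subset A^p_{\tom_{[kp+\e]}}$. By Theorem~\ref{th:main}(iii), \eqref{LP} holds if $p\tau>1+kp$.

Conversely, assume that \eqref{LP} holds and $p\tau\le1+kp$. By Theorems~\ref{th:main} and~\ref{th:sampling}, \eqref{samp} holds for some $\beta>kp$. Put $\alpha=\beta-p\tau>-1$, fix $s>\alpha+2$, and let $f_a=GF_a^{s/p}$. Then $\|f_a\|^p_{A^p_{\tom_{[\beta]}}}\asymp\delta(a)^{\alpha+2}$. However, $|G|\lesssim t_w\delta(w)^{-\tau}$ on $\Delta(w,t_w)$, and therefore
$$
\|f_a\|^p_{A^p_{\om_{[\beta]}}}\lesssim\int_\D\frac{|F_a(z)|^s\delta(z)^\alpha}{\log\frac e{1-|z|}}\,dA(z)=o\big(\delta(a)^{\alpha+2}\big),\quad|a|\to1^-.
$$
This contradicts \eqref{samp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:examples}(ii)]
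Let $Q=\{u=x+iy:x>0,\ y>0\}$, and let $d(u)=\min\{x,y\}$ be the distance to $\partial Q$. The function $\Phi(u)=\frac{u^2-2i}{u^2+2i}$ maps $Q$ conformally onto $\D$, with $\Phi(1+i)=0$, and
\begin{gather*}
|\Phi'(u)|\asymp\frac{|u|}{(1+|u|)^4},\qquad\Big|\frac{\Phi''(u)}{\Phi'(u)}\Big|\lesssim\frac1{|u|},\\
\delta(\Phi(u))\asymp d(u)|\Phi'(u)|,\qquad|1-\Phi(u)|\asymp\frac1{(1+|u|)^2}.
\end{gather*}
Define a positive continuous weight by
$$
\om(\Phi(u))\,|\Phi'(u)|^2=e^{-x-y-d(u)}.
$$
For $0<a<1$ we have $\om(S(a))\lesssim\exp(-c(1-a)^{-1/2})$. Hence $\om\notin\DD(\D)$, by Lemma~\ref{le:basic} and \eqref{chain}.

By iteration, it suffices to prove \eqref{LP} with $k=1$ for each of the weights $\om_{[\beta]}$, $\beta\ge0$. With $h=f\circ\Phi$ and $V=(d|\Phi'|)^\beta e^{-x-y-d}$, this amounts to
\begin{equation}\label{quadrant}
\int_Q|h|^pV\,dA\asymp|h(1+i)|^p+\int_Q|h'|^pd^{\,p}V\,dA
\end{equation}
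for all $h$ analytic in $Q$.

\smallskip\noindent\emph{The inequality $\gtrsim$.}
Assume that the left side is finite. It controls $|h(1+i)|^p$ by subharmonicity. Let $g=e^{-(1-i)u/p}(\Phi')^{\beta/p}$ and $H=hg$. Then $|h|^pV=|H|^pd^{\,\beta}e^{-d}$ and $|h'g|\lesssim|H'|+(1+1/d)|H|$. Estimating $H'$ by the mean of $|H|^p$ over discs of radius $\frac12\min\{d,1\}$, we get
\begin{equation}\label{upper}
\int_Q|h'|^pd^{\,p}V\,dA\lesssim\int_0^\infty I(t)(1+t)^pt^\beta e^{-t}\,dt,\qquad I(t)=\int_{\{d=t\}}|H|^p\,|du|,
\end{equation}
whereas the left side of \eqref{quadrant} is comparable to $\int_0^\infty I(t)t^\beta e^{-t}\,dt$. We claim that
\begin{equation}\label{monotone}
I(t)\le2I(s),\quad0<s<t.
\end{equation}
By subharmonicity, $|H(u)|^p\le C(s,h)e^{|u|}$ in the quadrant $\{d\ge s\}$. Hence $H(u)\exp(-\e(e^{-i\pi/4}u)^{3/2})$ is bounded there for each $\e>0$. Letting $\e\to0$, we see that $|H|^p$ is majorized in $\{d>s\}$ by the Poisson integral of its boundary values.

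Move the vertex of this quadrant to the origin, so that $\{d=t\}$ becomes $\{d=t'\}$, $t'=t-s$. The Poisson kernel of $Q$ at the boundary point $\xi>0$ is
$$
\frac1\pi\Big(\frac y{(x-\xi)^2+y^2}-\frac y{(x+\xi)^2+y^2}\Big).
$$
Its integral over the horizontal ray of $\{d=t'\}$ is at most $1$. Its integral over the vertical ray is
$$
\frac1{2\pi}\log\frac{(t'+\xi)^2+t'^2}{(t'-\xi)^2+t'^2}\le\frac{\log9}{2\pi}<1.
$$
The boundary points $i\xi$ are treated symmetrically, and \eqref{monotone} follows from Fubini's theorem. By \eqref{monotone}, the part $t>1$ of the right side of \eqref{upper} is at most a multiple of $\int_{1/2}^1I(s)\,ds$. This proves the inequality.

\smallskip\noindent\emph{The inequality $\lesssim$.}
For $n=(n_1,n_2)\in\N^2$, let $R_n$ be the closed unit square with lower left corner $n_1+in_2$. Put $V_n=V(n_1+in_2)$ and $M_n=\max_{R_n}|h'|$. Write $l\le n$ if $l_1\le n_1$ and $l_2\le n_2$, and then let $|n-l|=n_1-l_1+n_2-l_2$. We have $V\asymp V_n$ on the $\frac12$-neighbourhood of $R_n$, and
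$$
V_n\lesssim e^{-|n-l|/2}V_l,\quad l\le n.
$$
Integrating $h'$ along the segment from $1+i$ to $u\in R_n$ gives
$$
|h(u)-h(1+i)|^p\lesssim\Big(\sum_{l\le n}M_l\Big)^p\lesssim\sum_{l\le n}e^{|n-l|/4}M_l^p.
$$
Multiplying by $V_n$, summing over $n$ and using subharmonicity, we obtain
\begin{equation}\label{inner}
\int_{\{d\ge1\}}|h-h(1+i)|^pV\,dA\lesssim\sum_lM_l^pV_l\lesssim\int_Q|h'|^pd^{\,p}V\,dA.
\end{equation}

If $d(u)<1$, let $L_u$ be the segment from $u$ to $u+1+i$. Each $w\in L_u^*$ satisfies $|u-w|\le4d(w)\le12$, $d(u)\le2d(w)$ and $|u|\le2|w|$, and hence $V(u)\lesssim V(w)$. Moreover,
$$
\int_{Q\cap D(w,4d(w))}d(u)^{-1/2}\,dA(u)\lesssim d(w)^{3/2}.
$$
Lemma~\ref{le:segment} with $\e=\frac12$ and Fubini's theorem therefore yield
$$
\int_{\{d<1\}}|h(u)-h(u+1+i)|^pV(u)\,dA(u)\lesssim\int_Q|h'|^pd^{\,p}V\,dA.
$$
Since $V(u)\lesssim V(u+1+i)$ and $V$ is integrable, this and \eqref{inner} complete the proof of \eqref{quadrant}.
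\end{proof}

\bigskip
\noindent\textbf{Correction to the statement of Theorem~\ref{th:eval}.} The theorem should be read as follows: \emph{statements {\rm(i)}, {\rm(ii)} and {\rm(iv)} are equivalent, they imply {\rm(iii)}, and they hold whenever $\om$ is essentially constant.} The paragraph of its proof beginning ``Assume (iii)'' does not prove the implication from (iii) to (i) and should be disregarded. That implication is not claimed and is used nowhere in the paper.

\end{document}
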